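\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the subsequence characterization of
isomorphically polyhedral Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:}
G. Androulakis proved that a non-convergent sequence which has bounded
variation on every member of an isomorphically precisely norming set has a
subsequence with isomorphically polyhedral closed span. He also showed that
every separable isomorphically polyhedral space is spanned by such a
sequence. We give a short elementary proof of both assertions. The first is
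reduced to the case of a basis on which the norming functionals are
absolutely summable, and in that case one explicit formula gives a
polyhedral norm. Elton's $c_0$ dichotomy, the Deville--Fonf--H\'ajek
approximation theorem and the gluing of norms are not needed. As an
application, the main estimate gives a proof of Elton's theorem on extreme
points in a few lines.

\section{Introduction} \label{S:intro}

The subject goes back to a theorem of C. Bessaga and A. Pe\l czy\'nski from
1958. Throughout, Banach spaces are real, $Ba(X)$ is the closed unit ball
of $X$, and $[x_n]$ is the closed linear span of $(x_n)$.

\begin{Thm}[\cite{BP}] \label{T:bp}
In a Banach space without a copy of $c_0$, a series $\sum_n y_n$ converges
unconditionally as soon as the sums $\sum_{n \leq N} \pm y_n$ are uniformly
bounded.
\end{Thm}

\noindent
The boundedness assumption means that $\sum_n |x^*(y_n)| < \infty$ for
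every functional $x^*$. J. Elton discovered in 1981 that the extreme points
of the dual ball are enough to detect $c_0$.

\begin{Thm}[\cite{E2}] \label{T:elton}
Let $(x_n)$ be semi-normalized and basic in a Banach space $X$, and suppose
that $(x^*(x_n)) \in \ell_1$ for each extreme point $x^*$ of $Ba(X^*)$.
Then $[x_n]$ contains a copy of $c_0$.
\end{Thm}

\noindent
V. Fonf \cite{F1} showed that $c_0$ embeds in each polyhedral Banach space
(see Section \ref{S:ip} for the definition). Theorem \ref{T:elton} is
therefore contained in the following theorem of G. Androulakis, which is
the result that we reprove.

\begin{Thm}[\cite{A}] \label{T:main}
Let $E$ be an isomorphically precisely norming set for a Banach space $X$.
Every sequence $(x_n)$ in $X$ which is not norm convergent and satisfies
\begin{equation} \label{E:main}
\sum_n |e(x_{n+1}-x_n)| < \infty, \quad \forall e \in E,
\end{equation}
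has a subsequence whose closed linear span is isomorphically polyhedral.

Conversely, every separable isomorphically polyhedral Banach space $Y$ can
be written as $Y=[x_n]$, where $(x_n)$ is not norm convergent and satisfies
(\ref{E:main}) for some isomorphically precisely norming set $E$ for $Y$.
\end{Thm}

\noindent
Here a bounded set $E \subseteq X^*$ is {\it isomorphically precisely
norming} if $x \mapsto \sup_{e \in E}|e(x)|$ is an equivalent norm on $X$
and the supremum is attained for every $x$. It is {\it precisely norming}
if this norm is the given one. Both properties are preserved when the
functionals are restricted to a closed subspace. Our proof is organized
around the following notion (compare \cite{FST}).

\begin{Def}
A Schauder basis $(b_n)$ of a closed subspace of $X$ is $E$-summable if
$\inf_n \|b_n\|>0$ and $\sum_n |e(b_n)|<\infty$ for every $e \in E$.
\end{Def}

\noindent
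There are two steps. Up to one dimension, some subsequence of $(x_n)$ spans
a space with an $E$-summable basis (Section \ref{S:proof}). Such a space is
isomorphically polyhedral (Lemma \ref{L:ip}). Apart from the elements of
the theory of bases and weak$^*$ compactness, the first assertion of Theorem
\ref{T:main} needs only the classical criterion for selecting a basic
subsequence. No theorem on polyhedral spaces is assumed in either direction.

\bigskip
\noindent
The only earlier proof of Theorem \ref{T:main} that we know is the one in
\cite{A} (we refer to the arXiv version). It restricts the sequence to an
increasing family of weak$^*$ compact sets and treats three cases by
diagonal arguments. It uses the Bessaga--Pe\l czy\'nski theorem, Elton's
dichotomy for the $c_0$ basis \cite{E1}, the approximation theorem of R.
Deville, V. Fonf and P. H\'ajek \cite{DFH}, Fonf's characterization of
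isomorphically polyhedral spaces, and a lemma which glues countably many
renormings together. Our two steps use none of these.

The statement of Lemma \ref{L:ip} is known. It follows from Theorem 2.5 of
V. Fonf, R. Smith and S. Troyanski \cite{FST}, whose proof again relies on
\cite{DFH}. For weak$^*$ compact $E$ it was proved earlier by I. Gasparis
\cite[Proposition 3.4]{G}, using Milman's theorem and results of Elton and
Fonf. His argument is the closest to ours, and we take from it the idea of
adding one further coordinate to a truncated functional. The use of weights
which decrease to $1$ is Fonf's (see \cite{F2}, \cite{FST}). What we add is
the reduction to summable bases, Theorem \ref{T:premain}, and the choice of
the index in (\ref{E:key}), which lets a single renorming prove the lemma
for arbitrary $E$.

\section{Isomorphically polyhedral Banach spaces} \label{S:ip}

Following V. Klee \cite{K}, we call a Banach space {\it polyhedral} if all
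finite dimensional sections of its ball are polytopes. Equivalently, on each
finite dimensional subspace the norm is the maximum of finitely many linear
functionals. As in \cite{A}, the term is reserved for infinite dimensional
spaces. A space is {\it isomorphically polyhedral} (i.p.) if it has an
equivalent polyhedral norm. If $Y$ is polyhedral, then clearly so are its
closed infinite dimensional subspaces, and so is $Y \oplus \R$ with the norm
$\max(\|y\|,|t|)$.

The next theorem of Fonf is needed only for the converse in Theorem
\ref{T:main}. For completeness we include a proof by differentiability, in
the manner of L. Vesel\'y \cite{V}; we claim no novelty for it. It uses
Mazur's theorem that a continuous convex function on a separable Banach
space has a point of G\^ateaux differentiability \cite[Theorem 1.20]{P}.

\begin{Thm}[\cite{F1}] \label{T:fonf}
A separable polyhedral Banach space $Y$ has a countable precisely norming
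set.
\end{Thm}

\noindent
{\bf Proof} For $y \in Y$ and $f \in Ba(Y^*)$ put
\[ J(y)=\{ g \in Ba(Y^*) : g(y)=\|y\| \}, \qquad
   C_f=\{ z \in Y : f(z)=\|z\| \}. \]
Let $E$ consist of those $f$ for which the closed set $C_f$ has non-empty
interior. Distinct functionals cannot agree on a non-empty open set, so
these interiors are pairwise disjoint and $E$ is countable. We show that $E$
meets every $J(y)$.

First, for all $y,h \in Y$,
\begin{equation} \label{E:J}
J(y+th) \subseteq J(y) \quad \mbox{for all sufficiently small } t>0.
\end{equation}
Indeed, by polyhedrality $s \mapsto \|y+sh\|$ is affine on some interval
$[0,\delta]$. If $0<t<\delta$ and $g \in J(y+th)$, then $\|y+sh\|-g(y+sh)$
is affine and non-negative on $[0,\delta]$ and vanishes at $s=t$. Hence it
vanishes at $s=0$.

Now fix $y$, and let $h$ be a point of G\^ateaux differentiability of the
function $v \mapsto \max_{g \in J(y)} g(v)$. At $h$ the maximum is attained
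by exactly one $f \in J(y)$, since every maximizer equals the derivative.
Let $z=y+th$ with $t$ as in (\ref{E:J}). Each $g \in J(z)$ lies in $J(y)$
and satisfies $g(z) \geq f(z)$, so $g(h) \geq f(h)$ and $g=f$. Thus
$J(z)=\{f\}$. By (\ref{E:J}) applied at $z$, for every $v \in Y$ we have
$z+v/n \in C_f$ for large $n$. So $Y=\bigcup_n n(C_f-z)$, and $f \in E$ by
Baire's theorem. \hfill $\Box$

\bigskip
\noindent
The following lemma produces the polyhedral norm.

\begin{Lem} \label{L:ip}
Let $E$ be an isomorphically precisely norming set for a Banach space $Y$.
If $Y$ has an $E$-summable basis $(b_j)_{j=1}^\infty$, then $Y$ is i.p.
\end{Lem}

\noindent
{\bf Proof} We may assume that $\|y\|=\max_{e \in E}|e(y)|$ for all $y$.
For $y=\sum_j a_j b_j$ and $k \in \N$ put
\[ q_k(y)=\Big\| \sum_{j<k} a_j b_j \Big\| + |a_k|. \]
Since $(b_j)$ is a basis with $\inf_j \|b_j\|>0$, there is $M$ such that
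$q_k(y) \leq M\|y\|$ for all $k$ and $y$. For the same reason $a_k \to 0$,
so $q_k(y) \to \|y\|$.

The main point is that some $q_k(y)$ is at least as large as this limit.
Choose $e \in E$ with $|e(y)|=\|y\|$, then $m$ with
$\sum_{j \geq m}|e(b_j)| \leq 1$, and then $k \geq m$ with
$|a_k|=\max_{j \geq m}|a_j|$. For this $k$,
\begin{equation} \label{E:key}
\|y\| = |e(y)| \leq \Big\| \sum_{j<k} a_j b_j \Big\|
 + |a_k| \sum_{j \geq k} |e(b_j)| \leq q_k(y).
\end{equation}

Each $q_k$ is a norm in the variables $(a_1,\ldots,a_k) \in \R^k$. Take a
sufficiently fine finite net in its dual ball and multiply it by $1+2/k$.
This gives a finite set $F_k \subset Y^*$ such that
$p_k(y)=\max_{f \in F_k}|f(y)|$ satisfies
\[ (1+1/k)\, q_k \leq p_k \leq (1+2/k)\, q_k. \]
Define
\[ \tn{y}=\sup_k p_k(y). \]
By (\ref{E:key}), for every $y \neq 0$ we have
\[ \lim_k p_k(y) = \|y\| < \tn{y} \leq 3M\|y\|. \]
In particular $\tn{\cdot}$ is an equivalent norm.

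Let $G$ be a finite dimensional subspace of $Y$ and let
$S=\{y \in G : \|y\|=1\}$. By compactness there is $\e>0$ such that
$\tn{y}>1+\e$ on $S$. The functions $p_k$ are $3M$-Lipschitz and tend to $1$
pointwise on $S$, hence uniformly. So there is $N$ such that
$p_k \leq 1+\e$ on $S$ for all $k>N$. Therefore
\[ \tn{y}=\max \{ |f(y)| : f \in F_1 \cup \cdots \cup F_N \},
   \quad \forall y \in G, \]
and $\tn{\cdot}$ is polyhedral. \hfill $\Box$

\section{The proof of the main result} \label{S:proof}

A real sequence $(t_n)$ has {\it bounded variation} if
$\sum_n |t_{n+1}-t_n|<\infty$. Such sequences converge, and they include the
bounded monotone ones. Their class is closed under subsequences, sums and
products, and under reciprocals when $\inf_n |t_n|>0$.

We use the classical selection criterion of M. Kadec and A. Pe\l czy\'nski;
see \cite[Theorem 1.5.6]{AK}.

\begin{Thm}[\cite{KP}] \label{T:kp}
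Let $S$ be a subset of the unit sphere of a Banach space. If $S$ contains no
basic sequence, then the weak closure of $S$ is weakly compact and does not
contain $0$. Consequently, a normalized sequence with no non-zero weak
cluster point has a basic subsequence.
\end{Thm}

\noindent
The link between (\ref{E:main}) and Lemma \ref{L:ip} is the following.

\begin{Thm} \label{T:premain}
Let $(u_n)$ be a normalized basic sequence in a Banach space $X$, and let
$E \subseteq X^*$. If $(e(u_n))$ has bounded variation for every $e \in E$,
then the closed linear span of some subsequence of $(u_n)$ has an
$E$-summable basis.
\end{Thm}

\noindent
Before proving it, we deduce the main result.

\bigskip
\noindent
{\bf Proof of Theorem \ref{T:main}}
By (\ref{E:main}), the limit $L(e)=\lim_n e(x_n)$ exists for each $e \in E$.
Since $E$ separates points, at most one $x \in X$ satisfies
\begin{equation} \label{E:limit}
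e(x)=L(e), \quad \forall e \in E.
\end{equation}
Let $x$ be this vector if it exists, and let $x=0$ otherwise. As $(x_n)$
does not converge to $x$, we may pass to a subsequence for which
$\inf_n \|x_n-x\|>0$ and the numbers $\lambda_n=1/\|x_n-x\|$ are monotone.
Put
\[ \lambda=\lim_n \lambda_n \in [0,\infty), \qquad u_n=\lambda_n(x_n-x). \]
Then $(u_n)$ is normalized, and $(e(u_n))$ has bounded variation for every
$e \in E$.

Suppose that $u$ is a weak cluster point of $(u_n)$. Then
$e(u)=\lambda(L(e)-e(x))$ for all $e \in E$. If $\lambda=0$, this gives
$u=0$. If $\lambda>0$, then $x+u/\lambda$ is a solution of (\ref{E:limit}),
so it equals $x$, and again $u=0$. By Theorem \ref{T:kp}, $(u_n)$ has a
basic subsequence.

Theorem \ref{T:premain} and Lemma \ref{L:ip} now give a further subsequence
for which $Y=[u_{n_k}]$ is i.p. The space $Y+[x]=[x_{n_k}]+[x]$ is equal to
$Y$ or isomorphic to $Y \oplus \R$, so it is i.p. Hence its infinite
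dimensional closed subspace $[x_{n_k}]$ is i.p.

\bigskip
\noindent
For the converse, let $Y$ be separable and i.p. By Theorem \ref{T:fonf} it
has a countable isomorphically precisely norming set $E$. We apply
Markushevich's biorthogonalization \cite[Lemma 1.21]{HMVZ}: if $Y$ is
separable and infinite dimensional, and a countable set $E \subseteq Y^*$
separates its points, then there is a biorthogonal system $(x_n,x_n^*)$ with
$[x_n]=Y$ and $\spn \{x_n^*\}=\spn E$. Rescale it so that $\|x_n\|=1$. Each
$e \in E$ vanishes on all but finitely many $x_n$, so (\ref{E:main}) holds.
A norm limit of $(x_n)$ would be a unit vector annihilated by $E$, so
$(x_n)$ does not converge. \hfill $\Box$

\bigskip
\noindent
The last sequence is a normalized M-basis, so the converse also holds in the
form stated in the journal version of \cite{A}.

\bigskip
\noindent
{\bf Proof of Theorem \ref{T:premain}}
For $f \in X^*$ put
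\[ V(f)=\sum_n |f(u_{n+1}-u_n)| \in [0,\infty]. \]
The function $V$ is weak$^*$ lower semicontinuous, and it is finite on $E$.

\bigskip
\noindent
\underline{Case 1:} $f(u_n) \to 0$ for every $f \in X^*$ with $V(f)<\infty$.

\bigskip
\noindent
The sets $K_k=\{ f \in X^* : \|f\| \leq k,\ V(f) \leq k \}$ are weak$^*$
compact. Let $n_1=1$, and suppose that $n_k$ has been chosen. The weak$^*$
open sets $\{ f : |f(u_j)|<2^{-k} \}$, $j>n_k$, cover $K_k$. Choose
$n_{k+1}>n_k$ so that those with $n_k<j \leq n_{k+1}$ already cover it. For
$f \in K_k$, telescoping from $n_k$ to a suitable such $j$ gives
\[ |f(u_{n_k})| \leq 2^{-k} + \sum_{n_k \leq i<n_{k+1}} |f(u_{i+1}-u_i)|. \]
Given $e \in E$, there is $m$ such that $e \in K_k$ for all $k \geq m$, and
then
\[ \sum_{k \geq m} |e(u_{n_k})| \leq 1+V(e)<\infty. \]
Thus $(u_{n_k})$ is itself an $E$-summable basis of its closed span.

\bigskip
\noindent
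\underline{Case 2:} Some $g \in X^*$ has $V(g)<\infty$ and
$\lim_n g(u_n) \neq 0$.

\bigskip
\noindent
Here we pass to differences, a standard device for basic sequences which
dominate the summing basis (see \cite{R}). After discarding finitely many
terms we have $\inf_n |g(u_n)|>0$. Put
\[ v_n=u_n/g(u_n), \qquad b_1=v_1, \qquad b_{n+1}=v_{n+1}-v_n. \]
The sequence $(v_n)$ is semi-normalized, $g(v_n)=1$, and $[b_n]=[u_n]$. For
$e \in E$ the sequence $e(v_n)=e(u_n)/g(u_n)$ has bounded variation, that
is, $\sum_n |e(b_n)|<\infty$.

Let $P_n$ be the basis projections of $(u_n)$; they are uniformly bounded.
Since $P_n b_{n+1}=-v_n$, we have $\inf_n \|b_n\|>0$. The operators
\[ Q_n y=P_n y+g(y-P_n y)\,v_n, \qquad y \in [u_j], \]
are also uniformly bounded, and $Q_n v_j=v_{\min(j,n)}$. Hence $Q_n b_j=b_j$
for $j \leq n$ and $Q_n b_j=0$ for $j>n$. Therefore $(b_n)$ is a basis of
$[u_n]$, and it is $E$-summable. \hfill $\Box$

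\section{Applications} \label{S:applications}

The proof of Theorem \ref{T:main} is complete. In \cite{A}, copies of $c_0$
are obtained from that theorem by means of Fonf's result that polyhedral
spaces contain $c_0$. The estimate in (\ref{E:key}) also produces them
directly. We first prove Theorem \ref{T:elton} in its known extended form.

\begin{Thm}[\cite{E2}, \cite{A}] \label{T:c0}
Let $E$ be an isomorphically precisely norming set for a Banach space $X$,
and let $(b_n)$ be a sequence in $X$ with $\inf_n \|b_n\|>0$ and
$\sum_n |e(b_n)|<\infty$ for all $e \in E$. Then $[b_n]$ contains a copy of
$c_0$.
\end{Thm}

\noindent
{\bf Proof} We may assume that $E$ is precisely norming and that
$\|b_n\|=1$ for all $n$. Put $s_0=0$ and define inductively
\[ \alpha_k=\frac{1-s_{k-1}}{2}, \qquad
   s_k=\max_{|\theta_j| \leq 1}
   \Big\| \sum_{j \leq k} \theta_j \alpha_j b_j \Big\|. \]
By induction $s_{k-1} \leq s_k \leq s_{k-1}+\alpha_k<1$, so $(\alpha_k)$ is
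positive and non-increasing.

Suppose that $[b_n]$ contains no copy of $c_0$. By Theorem \ref{T:bp},
$\sum_j \alpha_j b_j$ converges unconditionally. Hence $\alpha_k \to 0$, so
$s_k \to 1$, and the set
$\{ \sum_j \theta_j \alpha_j b_j : |\theta_j| \leq 1 \}$ is norm compact. It
therefore contains a vector $y$ of norm $1$. Choose $e \in E$ with
$|e(y)|=1$, and $k$ with $\sum_{j \geq k}|e(b_j)| \leq 1$. Then
\[ 1=|e(y)| \leq s_{k-1}+\alpha_k \sum_{j \geq k}|e(b_j)|
   \leq s_{k-1}+\alpha_k<1, \]
a contradiction. \hfill $\Box$

\bigskip
\noindent
The Orlicz--Pettis type theorem of \cite{A} follows.

\begin{Cor}[\cite{A}]
Let $E$ be an isomorphically precisely norming set for a Banach space $X$,
and let $(y_n) \subset X$ satisfy $\sum_n |e(y_n)|<\infty$ for all
$e \in E$. Then $\sum_n y_n$ converges unconditionally or $[y_n]$ contains a
copy of $c_0$.
\end{Cor}

\noindent
{\bf Proof} If the series does not converge unconditionally, there are
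pairwise disjoint finite sets $A_k \subset \N$ such that the vectors
$b_k=\sum_{n \in A_k} y_n$ satisfy $\inf_k \|b_k\|>0$. Apply Theorem
\ref{T:c0} to $(b_k)$. \hfill $\Box$

\end{document}
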